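\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\cat}{{}^\frown}
\newcommand{\Seq}[1]{\langle #1 \rangle}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[A Short Answer to Galvin's Question]{A Short Answer to Galvin's Question on non-$\sigma$-well Ordered Linear Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{C}$ consist of the linear orders which cannot be covered by countably many
well ordered sets, although $\omega_1$ embeds into each of their uncountable subsets.
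We construct a minimal element of $\mathcal{C}$ of size $\aleph_1$ from $\diamondsuit^*$.
This gives a short proof, without forcing, of the theorem by which Lamei Ramandi answered a
question of Galvin.
\end{abstract}

\maketitle

\section{Introduction}

Call a linear order \emph{$\sigma$-well ordered} if countably many well ordered subsets cover it.
The classical examples of orders without this property are $\omega_1^*$, the real types and the
Aronszajn types. None of them contains a copy of $\omega_1$.
At the other extreme lies the class $\mathcal{C}$ of those non-$\sigma$-well ordered $L$
for which $\omega_1$ embeds into every uncountable subset of $L$.
Baumgartner \cite{new_class} proved that $\mathcal{C}$ is nonempty,
and he recorded the following problem of Galvin.

\begin{question}[\cite{new_class}, Problem 4]\label{question}
Is there an $L \in \mathcal{C}$ which is minimal, in the sense that $L$ embeds into every
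$L' \subseteq L$ with $L' \in \mathcal{C}$ and $|L'| = |L|$?
\end{question}

Under $\PFA$ there are minimal real types \cite{reals} and minimal Aronszajn types \cite{AS}.
In contrast, it follows from work of Ishiu and Moore \cite{IM} that the answer to
Question \ref{question} is negative under $\PFA^+$.
Lamei Ramandi showed that a positive answer is also possible.

\begin{thm}[\cite{Galvin}]\label{consistency}
The existence of a minimal element of $\mathcal{C}$ of size $\aleph_1$ is consistent with $\ZFC$.
\end{thm}

His proof forces a lexicographically ordered $\omega_1$-tree and then treats the sets of its branches
one at a time, in a countable support iteration of length $\omega_2$ with non-proper iterands.
Somewhere dense sets receive a copy of the whole order, and nowhere dense sets are made
$\sigma$-well ordered. A preservation argument shows that the whole order does not become
$\sigma$-well ordered along the way.
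We replace all of this with one recursion of length $\omega_1$.

\begin{thm}\label{main}
Assume $\diamondsuit^*$. Then there is $B \in \mathcal{C}$ of size $\aleph_1$ which embeds into
each of its non-$\sigma$-well ordered suborders.
\end{thm}

\noindent
Theorem \ref{consistency} follows, because $\diamondsuit^*$ holds in the constructible universe.
The order $B$ is a set of countable sequences of countable ordinals, closed under concatenation and
under adding $1$ to every term.
These two operations supply all the embeddings we need, so the recursion only has to deal with the small
subsets of $B$. It does so by meeting countably many dense sets at each step.
The outcome is a dichotomy, Lemma \ref{dichotomy}, which yields both the minimality of $B$ and its
membership in $\mathcal{C}$.
In particular, no separate work is needed to exclude $\omega_1^*$, real types or Aronszajn types.

Apart from \cite{Galvin}, the closest earlier work is the construction of a minimal Countryman line
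from $\diamondsuit$ by Cummings, Eisworth and Moore \cite{CEM}.
The first case of Lemma \ref{dichotomy} adapts their frozen cones, their use of translations, and their
way of passing from the downward closure of a set to the set itself \cite[Section 3]{CEM}.
Their line contains no copy of $\omega_1$, so it does not answer Question \ref{question}.
The plan of embedding the order into its large subsets and finding a club for each small one comes
from \cite{Galvin}.
Lemma \ref{thin} is a concrete instance of the club criteria in \cite{IM} and \cite[Section 2]{Galvin};
we prove it directly, using the same idea of a finite decomposition along a club.
Lexicographically ordered sequences of countable ordinals already appear in \cite{new_class}.
The recursion is modeled on Jensen's construction of a Souslin tree, and the stronger principle
$\diamondsuit^+$ was used to obtain a minimal Souslin line by Baumgartner \cite{order_types},
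with a correction by Soukup \cite{Soukup}.

\section{Preliminaries}

This section fixes notation and gives a sufficient condition for a set of sequences to be
$\sigma$-well ordered.
Throughout, $\gamma$ and $\delta$ denote nonzero countable limit ordinals, and clubs in $\omega_1$ are
taken to consist of such ordinals.

A \emph{word} is a function from a countable ordinal into $\omega_1$, and its values are its
\emph{letters}. Let $W$ be the set of all words.
If $s \subseteq t$ are words, then $s$ is an \emph{initial segment} of $t$ and $t$ is an
\emph{extension} of $s$; equality is allowed.
We let $s \lex t$ if either $s \subsetneq t$, or $s$ and $t$ disagree at some position in their common
domain and $s$ has the smaller letter at the first such position.
All sets of words carry this linear order.

We write $s \cat t$ for concatenation. For $n \in \omega$, the word $t+n$ is given by $(t+n)(i) = t(i)+n$.
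Note that $(s \cat t)+n = (s+n) \cat (t+n)$, and that $\xi \mapsto \xi + n$ is strictly increasing and
maps every $\delta$ into itself.
A word is \emph{cofinal in $\delta$} if its letters form an unbounded subset of $\delta$.

\begin{defn}
$\diamondsuit^*$ asserts that there are countable families
$\mathcal{A}_\delta \subseteq \mathcal{P}(\delta)$ such that for every $A \subseteq \omega_1$ we have
$A \cap \delta \in \mathcal{A}_\delta$ for all $\delta$ in some club.
\end{defn}

The following textbook theorem of Jensen is the only result we quote.

\begin{fact}[see {\cite[Chapter VI]{Kunen}}]
The axiom of constructibility implies $\diamondsuit^+$, and hence $\diamondsuit^*$.
\end{fact}

The small sets in our construction are the following.

\begin{defn}
A set $X \subseteq W$ is \emph{thin} if there is a club $C$ such that no initial segment of a word in $X$
is cofinal in any $\delta \in C$.
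\end{defn}

A countable intersection of clubs is a club, so a countable union of thin sets is thin.

\begin{lem}\label{thin}
Assume $B \subseteq W$ is closed under initial segments, and that for each $\delta$ only countably many
words in $B$ have all their letters below $\delta$.
Then every thin $X \subseteq B$ is $\sigma$-well ordered.
\end{lem}

\begin{proof}
For each $\delta$, fix an injection $e_\delta$ from the set of words in $B$ with all letters below
$\delta$ into $\omega$.
Let $C$ witness that $X$ is thin, and let $c(\xi)$ be the least element of $C$ strictly above $\xi$.
Thus $c(\xi) < c(\eta)$ implies $\xi < c(\xi) \leq \eta$.

Let $x \in X$. Call $i \in \dom(x)$ a \emph{record} if $c(x(j)) < c(x(i))$ for all $j < i$.
Given a record $i$, the next record is the first position whose letter is at least $c(x(i))$, if there
is such a position.
There are only finitely many records. For if $i_0 < i_1 < \cdots$ were the first $\omega$ of them,
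then $x \rest \sup_k i_k$ would be cofinal in $\sup_k c(x(i_k))$, which is in $C$.

Let $i_0 < \dots < i_{m-1}$ be the records of $x$, and let $i_m = \dom(x)$. Put
\[
x_k = x \rest i_k \quad (k \leq m), \qquad \delta_k(x) = c(x(i_k)) \quad (k<m).
\]
Then $x_0$ is empty, $x_m = x$, and all letters of $x_{k+1}$ are below $\delta_k(x)$.
Define the \emph{color} of $x$ to be
\[
\Seq{e_{\delta_k(x)}(x_{k+1}) : k < m} \in \omega^{<\omega}.
\]

Suppose $x \neq y$ in $X$ have the same color, of length $m$.
Whenever $\delta_k(x) = \delta_k(y)$, we have $x_{k+1} = y_{k+1}$.
So there is a least $k<m$ with $\delta_k(x) \neq \delta_k(y)$, and $x_k = y_k$ for this $k$.
Say $\delta_k(x) < \delta_k(y)$.
Then the letter following $x_k$ in $x$ is smaller than the letter following $y_k$ in $y$, so $x \lex y$.
Therefore $x \mapsto \Seq{\delta_k(x) : k<m}$ embeds this color class into the lexicographic power
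$(\omega_1)^m$, which is well ordered. There are countably many colors, so we are done.
\end{proof}

\section{An Element of $\mathcal{C}$ from $\diamondsuit^*$}

In this section we define $B$. Assume $\diamondsuit^*$ from now on.
Every subset of $\omega$ lies in some $\mathcal{A}_\delta$, so $\CH$ holds and $|W| = \aleph_1$.
Enumerate $W$ as $\{w_\xi : \xi < \omega_1\}$ and let $W_\delta = \{w_\xi : \xi < \delta\}$.
Transferring the families $\mathcal{A}_\delta$ along the enumeration gives countable families
$\mathcal{D}_\delta \subseteq \mathcal{P}(W_\delta)$ such that for every $D \subseteq W$,
\begin{equation}\label{guess}
D \cap W_\delta \in \mathcal{D}_\delta \text{ for all $\delta$ in some club.}
\end{equation}

\begin{defn}\label{B}
We define a countable set $B_\delta \subseteq W$ and a word $g_\delta$ by recursion on $\delta$.
Let $B_\delta$ be the set of all finite concatenations, including the empty one, of the following
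\emph{blocks}:
\[
\Seq{\xi} \quad (\xi < \delta), \qquad\qquad g_\gamma + n \quad (\gamma < \delta,\ n \in \omega).
\]
Call $E \subseteq B_\delta$ \emph{dense} if every word in $B_\delta$ has an extension in $E$.
Consider the countably many sets
\begin{itemize}
\item[(a)] $\{t \in B_\delta : \xi \text{ is a letter of } t\}$, for $\xi < \delta$,
\item[(b)] $\{t \in B_\delta : s \cat (t+n) \in D\}$, for $s \in B_\delta$, $n \in \omega$ and
$D \in \mathcal{D}_\delta$.
\end{itemize}
Choose a sequence $t_0 \subseteq t_1 \subseteq \cdots$ in $B_\delta$ which meets every dense set on this
list, and let $g_\delta = \bigcup_{k \in \omega} t_k$.
Finally, let $B = \bigcup_\delta B_\delta$.
\end{defn}

The sets $B_\delta$ increase with $\delta$, and $B_\delta = \bigcup_{\gamma<\delta} B_\gamma$ if $\delta$
is a limit of limit ordinals.
Each $B_\delta$ is closed under concatenation and under the maps $t \mapsto t+n$, and hence so is $B$.
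The sets in (a) are dense. It follows by induction on $\delta$ that the letters of any word in $B_\delta$
form a bounded subset of $\delta$, and that each $g_\delta + n$ is cofinal in $\delta$.

\begin{lem}\label{structure}
The set $B$ has the following properties.
\begin{enumerate}
\item[(i)] $B$ is closed under initial segments.
\item[(ii)] If all letters of $x \in B$ are below $\delta$, then $x \in B_{\delta+\omega}$.
\item[(iii)] If $x \in B$ is cofinal in $\delta$, then $x$ extends $s \cat (g_\delta+n)$ for some
$s \in B_\delta$ and $n \in \omega$.
\end{enumerate}
In particular, every thin subset of $B$ is $\sigma$-well ordered.
\end{lem}

\begin{proof}
For (i), we show by induction that each $B_\delta$ is closed under initial segments.
By closure under concatenation, it is enough to consider a proper initial segment of a block
$g_\gamma + n$ with $\gamma < \delta$.
It has the form $u+n$, where $u$ is an initial segment of a word in $B_\gamma$.
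By induction $u \in B_\gamma$, and so $u + n \in B_\delta$.

Now suppose all letters of $x \in B$ are below $\delta$, and write $x$ as a concatenation of blocks.
Since $g_\gamma+n$ is cofinal in $\gamma$, each of these blocks either lies in $B_\delta$ or has the
form $g_\delta+n$. This gives (ii).
If $x$ is cofinal in $\delta$, then $x \notin B_\delta$, so a block of the second kind occurs.
The first such block gives (iii).

The last assertion follows from (i), (ii) and Lemma \ref{thin}.
\end{proof}

\section{Showing That $B$ Is Minimal in $\mathcal{C}$}

In this section we prove the dichotomy for subsets of $B$ and derive Theorem \ref{main} from it.

\begin{lem}\label{dichotomy}
For every $X \subseteq B$, either $B$ embeds into $X$ or $X$ is thin.
\end{lem}

\begin{proof}
Let $D$ be the set of words which have no extension in $X$.

\smallskip
\noindent
\emph{Case 1: there are $s \in B$ and $n \in \omega$ such that $s \cat (t+n) \notin D$ for all $t \in B$.}

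For $x \in B$, let $\hat{x} = (x+1) \cat \Seq{0}$. Since $\hat{x} \in B$, we may choose $f(x) \in X$
extending $s \cat (\hat{x}+n)$.
Suppose $x \lex y$. Then $\hat{x}$ and $\hat{y}$ disagree at a position in their common domain, and
$\hat{x}$ has the smaller letter at the first such position.
Indeed, if $x \subsetneq y$ this position is $\dom(x)$, where $\hat{x}$ has the letter $0$ and $\hat{y}$
does not. Otherwise it is the first position at which $x$ and $y$ disagree.
Such a disagreement persists when we add $n$ to both words, put $s$ in front of them, and pass to
arbitrary extensions.
So $f(x) \lex f(y)$, and $f$ embeds $B$ into $X$.

\smallskip
\noindent
\emph{Case 2: for all $s \in B$ and $n \in \omega$ there is $t \in B$ with $s \cat (t+n) \in D$.}

The sets $B_\delta$ are countable, so closing off under a choice of witnesses gives a club $C$ such that
for every $\delta \in C$,
\begin{equation}\label{reflect}
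\forall s \in B_\delta \ \ \forall n \in \omega \ \ \exists t \in B_\delta \quad
s \cat (t+n) \in D \cap W_\delta .
\end{equation}
By \eqref{guess}, we may also assume that $D \cap W_\delta \in \mathcal{D}_\delta$ for every
$\delta \in C$. We show that $C$ witnesses that $X$ is thin.

Suppose that some $x \in X$ has an initial segment which is cofinal in some $\delta \in C$.
By Lemma \ref{structure}(i) and (iii), $x$ extends $s \cat (g_\delta+n)$ for some $s \in B_\delta$ and
$n \in \omega$. The set
\[
E = \{t \in B_\delta : s \cat (t+n) \in D \cap W_\delta\}
\]
is listed in Definition \ref{B}(b).
It is dense: given $r \in B_\delta$, applying \eqref{reflect} to $s \cat (r+n)$ and $n$ yields
$t \in B_\delta$ with $r \cat t \in E$.
Hence $g_\delta$ extends some $t \in E$.
But then $x$ extends $s \cat (t+n)$, which is in $D$. This contradicts the definition of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
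The one-letter words form a copy of $\omega_1$ in $B$, and each $B_\delta$ is countable,
so $|B| = \aleph_1$.

The order $B$ is not well ordered, since
$\Seq{1}, \Seq{0,1}, \Seq{0,0,1}, \dots$ is a decreasing sequence in it.
So by Lemma \ref{dichotomy} every well ordered subset of $B$ is thin, and hence so is every
$\sigma$-well ordered subset.
But $B$ is not thin, because it contains every $g_\delta$.
Therefore $B$ is not $\sigma$-well ordered.

If $X \subseteq B$ is not $\sigma$-well ordered, then $X$ is not thin by Lemma \ref{structure},
and so $B$ embeds into $X$ by Lemma \ref{dichotomy}.

Finally, let $X \subseteq B$ be uncountable.
If $X$ is $\sigma$-well ordered, it has an uncountable well ordered subset.
If it is not, it contains a copy of $B$.
In both cases $\omega_1$ embeds into $X$. Thus $B \in \mathcal{C}$, and $B$ is minimal.
\end{proof}

The same order also witnesses the theorem of \cite{third} that there can be a minimal
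non-$\sigma$-scattered order\footnote{An order is scattered if the rationals do not embed into it, and
$\sigma$-scattered if countably many scattered subsets cover it.}
containing no real or Aronszajn type.
The finite binary words ending in $1$ are ordered like the dyadic rationals in $(0,1)$, so $B$ is not
scattered.
By Lemma \ref{dichotomy} every scattered subset of $B$ is thin, and hence $B$ is not $\sigma$-scattered.
Its non-$\sigma$-scattered suborders are not $\sigma$-well ordered, so $B$ embeds into all of them.

\end{document}
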